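# On the existence of non-sofic subshifts on $\mathbb Z$ whose free extension to the lattice $\mathbb Z^2$ is sofic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit a non-sofic subshift $X\subset\{0,1\}^{\mathbb Z}$ such that the configurations on $\mathbb Z^2$ whose rows all belong to $X$ form a sofic shift. This answers a question of Jeandel in the negative. One can take for $X$ the set of sequences containing at most two 1s, at a distance not of the form $2^{2^m}$. A variant has an undecidable language. The proof imbeds a one-dimensional effective subshift into a two-dimensional subshift of finite type and uses its symbols as instructions, by which all the rows evaluate shared hash functions.

**Keywords.** Multidimensional sofic shifts, free extensions, effective subshifts, substitutions, communication complexity.

## 1. Introduction and main result

### 1.1. Setting

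A subshift is *sofic* if it is obtained from a subshift of finite type (SFT) by erasing part of each symbol. Precise definitions are in Section 2. A subshift $X\subset\mathcal A^{\mathbb Z}$ can be extended to $\mathbb Z^2$ in two natural ways. The *vertical extension* $\widehat X$ repeats one element of $X$ on every row. The *free extension* lets the rows be chosen independently:
$$X^{\uparrow}=\{x\in\mathcal A^{\mathbb Z^2}: x(\cdot,j)\in X\text{ for every }j\in\mathbb Z\}.$$
If $X$ is sofic, so is $X^\uparrow$. Jeandel asked about the converse (see [Pav13, GJ15, BSS25]):

> If $X^\uparrow$ is sofic, must $X$ be sofic?

In other words, can local rules check unrelated rows together when they cannot check one row alone?

### 1.2. Known results and main theorem

Vertical extensions are completely understood. Improving a theorem of Hochman [Hoc09], Durand, Romashchenko and Shen [DRS12] and Aubrun and Sablik [AS13] proved that $\widehat X$ is sofic for every effective $X$.

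For free extensions to $\mathbb Z^2$, the earlier results are obstructions. Pavlov [Pav13] showed that if $X^\uparrow$ is sofic, then $X$ has a synchronizing word. Guillon and Jeandel [GJ15] obtained an obstruction from amortized nondeterministic communication complexity. A general criterion for non-soficity is given in [KM13]. On other groups, Barbieri, Sablik and Salo [BSS25] proved that every effective subshift on $\mathbb Z$ has a sofic free extension to $\mathbb Z\times G$ when $G$ is finitely generated and *non-amenable*. To our knowledge, no non-sofic example was known for any amenable $G$, and in particular for $G=\mathbb Z$.

For $M\subset\mathbb N$, let $S_M=\{2^{2^m}:m\in M\}$. Let $X_M\subset\{0,1\}^{\mathbb Z}$ be the subshift of sequences that contain at most two 1s, and no two 1s at a distance in $S_M$.

**Theorem 1.1 (Main theorem).** *The subshift $X_M$ is sofic if and only if $M$ is finite. Its free extension $X_M^\uparrow$ is sofic if and only if $M$ is recursively enumerable. In particular, $X_{\mathbb N}$ is not sofic and $X_{\mathbb N}^\uparrow$ is sofic.*

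We note two consequences. First, if $M$ is recursively enumerable but not recursive, the language of $X_M$ is undecidable. So the soficity of $X^\uparrow$ implies no bound on the time needed to recognize the words of $X$. Second, for $M$ recursively enumerable, the free extension of $X_M$ to $\mathbb Z\times G$ is sofic for *every* infinite finitely generated group $G$ (Appendix B). The answer is therefore negative for $\mathbb Z\subset\mathbb Z^d$, for all $d\ge2$.

### 1.3. More comments

The constraint defining $X_M$ is of the type "not equal". Certifying that two numbers differ takes an unbounded number of bits, but certifying it for many pairs at once takes boundedly many bits per pair [FKNN95, KKN95]. Such constraints thus escape the obstruction of [GJ15], and the idea of seeking a counterexample among them belongs to that line of work. The difficulty is to realize the saving by local rules, for infinitely many rows with unrelated positions and scales.

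Several ingredients have classical antecedents. Our hash functions resemble the constant-size adjacency sketches for hypercubes [Har20]. Storing prescribed values without storing the set on which they are prescribed is the principle of Bloomier filters [CKRT04]. The union bound in Section 5 is in the spirit of Newman's theorem [New91]. Reserving disjoint rows and columns for computations at different scales goes back to Robinson [Rob71].

Our examples are countable. We do not settle the question for mixing $X$, nor its analogue for $\mathbb Z^d\subset\mathbb Z^{d+1}$ with $d\ge2$.

### 1.4. On the role of the imbedding theorem

We follow the strategy by which Chazottes and Shinoda [CS20], after [CH10], constructed a planar finite-range interaction with no zero-temperature limit. They put a multiscale structure into a one-dimensional effective subshift, impose its vertical extension by local rules, add free symbols, and count patterns scale by scale.

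Here the effective subshift consists of *programs*, with one instruction per column, and the free symbols are one letter $\gamma(j)$ per row. The program makes each row update counters modulo 3 by amounts that depend on $\gamma$. Across a forbidden distance, a counter can only increase by 0 or 1, apart from an exception handled by majority vote. So an increase of 2 certifies that a distance is allowed. A counting argument shows that, whatever allowed distances appear in the rows, a single $\gamma$ certifies them all.

### 1.5. Organization of the paper

Section 2 contains definitions. Section 3 states the imbedding theorem and builds a sofic shift that executes programs. Section 4 constructs the effective subshift and a family of programs belonging to it. Section 5 contains the counting estimate that selects one of these programs. Theorem 1.1 is proved in Section 6.

## 2. Subshifts, substitutions and scales

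### 2.1. Subshifts

A *subshift* is the set of configurations over a finite alphabet that avoid some set of finite patterns. It is an *SFT* if this set can be taken finite, and *effective* if it can be taken recursively enumerable (r.e.). A *sofic shift* is the image of an SFT under a letter-to-letter map. We use three standard facts.

- **(F1)** Soficity is preserved by products, by letter-to-letter maps, and by forbidding finitely many further patterns.
- **(F2)** The finite patterns that do not occur in a given sofic shift form an r.e. set. This follows from compactness.
- **(F3)** The language of a one-dimensional sofic shift is regular.

In a site $(n,j)\in\mathbb Z^2$, $n$ is the column and $j$ is the row. All intervals are intervals of integers.

### 2.2. Substitutions

A substitution of shape $p\times q$ on an alphabet $\mathcal B$ is a map $s:\mathcal B\to\mathcal B^{[0,p)\times[0,q)}$. Its iterate $s^m(\alpha)$ is a pattern on $[0,p^m)\times[0,q^m)$.

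**Theorem 2.1** (Mozes [Moz89]; see also [AS14]). *Let $p,q\ge2$. The configurations all of whose finite patterns occur in some $s^m(\alpha)$, with $m\ge0$ and $\alpha\in\mathcal B$, form a sofic shift $\Omega_s$.*

### 2.3. Scales

Until the end of Section 6.2, we fix an r.e. set $M$. Put
$$H_k=2^k,\qquad d_k=2^{2^{k+7}}=2^{128H_k},\qquad N_k=d_{k+1}/d_k=d_k .$$
Each $d_k$ is a power of 16. The integers $k\ge4$ are called *levels*. The set $K=\{k\ge4:k+7\in M\}$ is r.e., and $S_M$ consists of the $d_k$ with $k\in K$, together with finitely many numbers smaller than $d_4$.

We also fix an alphabet $\Gamma$ with $2^{32}$ letters, and write $\mathbb F_3=\mathbb Z/3\mathbb Z$.

## 3. Imbedding a 1D program into a 2D sofic shift

**Theorem 3.1** ([DRS12, Theorem 10]; also [AS13]). *If $\Pi$ is a one-dimensional effective subshift, then $\widehat\Pi$ is sofic.*

This theorem gives the same instruction to every site of a column. We first add marks that let an instruction address selected rows.

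### 3.1. Marks

Let $n_0,n_1,\dots\in[0,16)$ be the digits of $n\in\mathbb Z$ in base 16, so that $n\equiv\sum_{i<k}n_i16^i \pmod{16^k}$ for all $k$. We say that $n$ has *order* $k$ if $n_0,\dots,n_{k-2}\in\{0,1\}$ and $n_{k-1}\in\{2,3\}$. Its *address* is then
$$\sum_{i<k}(n_i\bmod 2)\,2^i\in[0,H_k).$$
For $c\in[0,H_k)$, let $e_k(c)$ be the unique element of $[0,16^k)$ with order $k$ and address $c$. For $n\ne0$, let $\nu(n)$ be the largest $v$ such that $16^v\mid n$.

Define a substitution $s$ of shape $16\times2$ on letters $(\theta,P,F,E)\in\{0,1\}^4$. The letter at position $(i,b)$ of the image is $(\theta',P',F',E')$, where $\theta'=1-\theta$ if $i=0$, $\theta'=0$ otherwise, and
$$(P',F',E')=\begin{cases}(P\,\mathbf 1_{b=i},\ F\,\mathbf 1_{b=0},\ E\,\mathbf 1_{b=0})& i\in\{0,1\},\\ (\mathbf 1_{b=i-2},\ \mathbf 1_{b=1},\ \mathbf 1_{b=0})& i\in\{2,3\},\\ (0,0,0)& i\ge4.\end{cases}$$

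**Lemma 3.2.** *In $s^m(\alpha)$, the following hold for $k\le m$.*

*(a) The bit $\theta(n,j)$ does not depend on $j$, and equals $\nu(n)\bmod2$ for $n\neq0$.*

*(b) In a column of order $k$ and address $c$, the bits $P$, $F$, $E$ equal 1 exactly on the rows congruent modulo $H_k$ to $c$, $H_k/2$, $0$ respectively.*

*(c) If the $k$ lowest digits of $n$ lie in $\{0,1\}$, then $F(n,j)=1$ implies $H_k\mid j$.*

*Proof.* The letter at $(16n'+i,\,2j'+b)$ in $s^m(\alpha)$ is the letter at $(i,b)$ in the image of the letter at $(n',j')$ in $s^{m-1}(\alpha)$. This gives (a) by induction on $m$, and (c) by induction on $k$.

For $k=1$, (b) is the second line of the definition. If $16n'+i$ has order $k\ge2$, then $i\in\{0,1\}$ and $n'$ has order $k-1$. If $c'$ is the address of $n'$, then $c=2c'+i$. The first line of the definition gives the induction step. ∎

Place $s^m(\alpha)$ so that its site $(16^m/2,\,2^m/2)$ is at the origin, and let $\omega^*\in\Omega_s$ be a subsequential limit as $m\to\infty$. Then $\omega^*$ satisfies (a), (b) and (c) on all of $\mathbb Z^2$. We write $\theta^*(n)$ for its bit $\theta$ in column $n$.

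### 3.2. Execution of instructions

Let $Q=\mathbb F_3\cup\{\top,\bot\}$. The finite set $I$ of *instructions* consists of $\mathsf{idle}$, of $\mathsf{read}_\varphi$ for each map $\varphi:Q\times\Gamma\to Q$, and of $\mathsf{write}_r$ for $r\in\{1,2,3\}$.

A *machine pattern* on a rectangle $R$, or on $R=\mathbb Z^2$, has the following layers:

- a *program* $(p(n),\vartheta(n))\in I\times\{0,1\}$, depending only on the column;
- *marks* $(\theta,P,F,E)$, every finite pattern of which occurs in some $s^m(\alpha)$, with $\theta(n,j)=\vartheta(n)$;
- *letters* $\gamma(j)\in\Gamma$, depending only on the row;
- *states* $q(n,j)\in Q$ and *counters* $h(n,j)=(h_1,h_2,h_3)\in\mathbb F_3^3$;
- *wires* $u(n,j)\in\Gamma$ and $v(n,j)\in Q$.

The following equations are required wherever the sites they involve belong to $R$.

- **(R1)** If $p(n)\ne\mathsf{idle}$, then $(u,v)(n,j)=(u,v)(n,j-1)$ when $E(n,j)=0$; $u(n,j)=\gamma(j)$ when $P(n,j)=1$; and $v(n,j)=q(n-1,j)$ when $F(n,j)=1$.
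- **(R2)** If $p(n)=\mathsf{read}_\varphi$ and $F(n,j)=1$, then $q(n,j)=\varphi(v(n,j),u(n,j))$. Otherwise $q(n,j)=q(n-1,j)$.
- **(R3)** If $p(n)=\mathsf{write}_r$, $P(n,j)=1$ and $v(n,j)\in\mathbb F_3$, then $h_r(n,j)=h_r(n-1,j)+v(n,j)$. Otherwise $h_r(n,j)=h_r(n-1,j)$.

Consider a column with the marks of Lemma 3.2(b). The marks $E$ cut it into blocks of $H_k$ rows, and each block keeps its state on its middle row. A read instruction updates this state using the letter on row $c$ of the block. A write instruction adds the state to one counter of row $c$.

**Proposition 3.3.** *If $\Pi\subset(I\times\{0,1\})^{\mathbb Z}$ is effective, the machine patterns on $\mathbb Z^2$ whose program lies in $\Pi$ form a sofic shift.*

*Proof.* This set is obtained from the product of $\widehat\Pi$, $\Omega_s$ and a full shift by forbidding finitely many patterns. Apply Theorems 3.1 and 2.1 and (F1). ∎

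##  4. Construction of a 1D effective subshift

A vector of $\mathbb F_3^3$ is a *certificate* if at least two of its coordinates equal 2.

For $k\in K$, call a word over $I\times\{0,1\}$ of length $2d_k+1$ *unsound* if it is the program of some machine pattern on $[-d_k,d_k]\times[-H_k,H_k]$ in which $h(d_k,0)-h(0,0)$ is a certificate. The unsound words form an r.e. set: one enumerates $k\in K$, the iterates $s^m(\alpha)$, and the finitely many possibilities for the other layers. Hence
$$\Pi=\{\text{sequences containing no unsound word}\}$$
is effective. We now construct elements of $\Pi$. They need not be computable.

### 4.1. Tables and routines

Let $\mathcal W_k$ be the set of maps $\varepsilon:\mathbb Z/N_k\mathbb Z\to\mathbb F_3$ such that
$$\sum_z\varepsilon(z)=0,\qquad\text{and, if }k\in K,\quad \varepsilon(z)\in\{0,1\}\text{ for all }z.$$
A *table* of level $k$ is a map
$$\Phi_k:\Gamma^{H_k}\to\mathcal W_k^{\,[0,H_k)\times\{1,2,3\}}.$$
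In this section the tables $\Phi_4,\Phi_5,\dots$ are arbitrary.

Fix a level $k$, and put $H=H_k$. Given $z\in\mathbb Z$, $c\in[0,H)$ and $r\in\{1,2,3\}$, let $f(w)=\Phi_k(w)_{c,r}(z\bmod N_k)$. The *routine* $(z,c,r)$ is the following list of instructions. Each has an address, which is 0 unless stated otherwise.

1. A read that sets the state to $\bot$.
2. For each $w\in\Gamma^H$, in a fixed order:
   - a read that sends $\bot$ to $\top$;
   - for each $i\in[0,H)$, a read with address $i$ that sends $\top$ to $\bot$ if the letter read is not $w_i$;
   - a read that sends $\top$ to $f(w)$.
3. The instruction $\mathsf{write}_r$, with address $c$.

In step 2, the state is unchanged in all cases not mentioned. On a block carrying the word $w$, the state after step 2 is $f(w)$, whatever the initial state was.

Concatenate the $3H$ routines with a given $z$, in a fixed order. The resulting list has length
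$$L_k=3H\big(2+(H+2)2^{32H}\big)\le2^{33H}.$$
Its addresses $c_0,\dots,c_{L_k-1}$ depend neither on $z$ nor on the table.

### 4.2. The program

For each $z\in\mathbb Z$ and $0\le i<L_k$, put the $i$-th instruction of the list for $z$ in column
$$z\,d_k+\tfrac12d_k+4i\,d_{k-1}+e_k(c_i).\tag{1}$$
We call these the *columns of level $k$*. Since $16^k\mid d_{k-1}$, column (1) has order $k$ and address $c_i$. In particular, different levels use different columns. Put $\mathsf{idle}$ in all remaining columns, and set $\vartheta=\theta^*$. This defines a program $\pi$.

**Lemma 4.1.** *For $k\ge4$, an interval of $d_k$ consecutive columns contains at most one column of level greater than $k$.*

*Proof.* We have $16L_\ell\le2^{64H_\ell}=d_{\ell-1}$ and $e_\ell(c)<d_{\ell-1}$. So the columns of level $\ell$ have residues in $[d_\ell/2,\,3d_\ell/4)$ modulo $d_\ell$, and any two of them are more than $d_{\ell-1}$ apart.

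A column of level $\ell'>\ell$ is congruent to some $e_{\ell'}(c)$ modulo $d_{\ell'-1}$, hence modulo $d_\ell$. All digits of $e_{\ell'}(c)$ are at most 3, so this residue is smaller than $d_\ell/4$. The column is therefore at distance more than $d_\ell/4\ge d_{\ell-1}$ from every column of level $\ell$.

Thus two distinct columns of levels greater than $k$ are more than $d_k$ apart. ∎

A machine pattern with program $\pi$ is *$k$-aligned with offset $j_0$* if two conditions hold.

- In each column of level $\ell\le k$ and address $c$, the bits $P,F,E$ equal 1 exactly on the rows $j$ with $j-j_0\equiv c,\ H_\ell/2,\ 0\pmod{H_\ell}$ respectively.
- In each column of level greater than $k$, $F=1$ only on rows $j\equiv j_0\pmod{H_k}$.

A pattern with marks $\omega^*$ is $k$-aligned with offset 0 for every $k$.

**Lemma 4.2.** *Every machine pattern with program $\pi$ on a finite rectangle with at least $16^{k+1}$ columns is $k$-aligned.*

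*Proof.* Its marks occur in some $s^m(\alpha)$, say with $(n,j)$ at position $(n-n^*,\,j-j_0)$. The width of the rectangle forces $m>k$.

Suppose that $16^k\nmid n^*$, and let $t=\nu(n^*)<k$. The rectangle contains a column $n\equiv16^{t+1}\pmod{16^{t+2}}$. Then $\nu(n)=t+1$ and $\nu(n-n^*)=t$. By Lemma 3.2(a), $\vartheta(n)\neq\theta(n,j)$, which is excluded.

So $n$ and $n-n^*$ always have the same $k$ lowest digits. Lemma 3.2(b) and (c) give the result. ∎

### 4.3. Increments of the counters

An *arc* of $\mathbb Z/N\mathbb Z$ is a cyclic interval with fewer than $N$ elements, possibly empty. We write $\varepsilon(A)=\sum_{z\in A}\varepsilon(z)$.

Fix $a<b$, a level $\ell$, and a pair $(c,r)$. As $z$ varies, the write columns of the level-$\ell$ routines $(z,c,r)$ form an arithmetic progression with difference $d_\ell$. The values of $z$ whose write column lies in $(a,b]$ form an interval. Delete as many initial runs of $N_\ell$ values as possible, and reduce the rest modulo $N_\ell$. This gives an arc $A_\ell(a,b,c,r)$. Its size is the number of these write columns in $(a,b]$, reduced modulo $N_\ell$.

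**Proposition 4.3.** *Consider a machine pattern with program $\pi$ that is $k$-aligned with offset $j_0$ and whose domain contains $[a-d_k,b]\times[j-H_k,j+H_k]$. For $4\le\ell\le k$, let $c=(j-j_0)\bmod H_\ell$ and $B=[j-c,\,j-c+H_\ell)$. Then the total change of $h_r(\cdot,j)$ at the columns of level $\ell$ in $(a,b]$ is*
$$\Phi_\ell(\gamma|_B)_{c,r}\big(A_\ell(a,b,c,r)\big).$$

*Proof.* Let $j_1$ be the row of $B$ with $j_1-j_0\equiv H_\ell/2\pmod{H_\ell}$. By alignment, no column of another level has $F=1$ on row $j_1$. By (R2), the state on this row therefore changes only at columns of level $\ell$. In these columns, (R1) makes the wires constant on $B$, equal to the addressed letter and to the state of row $j_1$.

A routine whose write column lies in $(a,b]$ begins to the right of $a-d_k$. So it is executed in full, as described in Section 4.1. By (R3), only the routines $(z,c,r)$ affect $h_r(\cdot,j)$ at level $\ell$, and each adds $\Phi_\ell(\gamma|_B)_{c,r}(z\bmod N_\ell)$. Any $N_\ell$ consecutive terms sum to zero, by the definition of $\mathcal W_\ell$. ∎

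**Proposition 4.4.** *For every choice of tables, $\pi\in\Pi$.*

*Proof.* Let $k\in K$ and $a\in\mathbb Z$. Consider a machine pattern with program $\pi$ on $[a-d_k,a+d_k]\times[-H_k,H_k]$. It is $k$-aligned by Lemma 4.2. We split $h_r(a+d_k,0)-h_r(a,0)$ according to levels, using Proposition 4.3.

- For $\ell<k$, the number of relevant write columns is $d_k/d_\ell$, a multiple of $N_\ell$. The arc is empty and the contribution is 0.
- For $\ell=k$, the arc has one element. Since $k\in K$, the contribution is 0 or 1.
- By Lemma 4.1, there is at most one column of level greater than $k$. By (R3), it changes at most one of the three counters.

Hence at most one coordinate of the difference equals 2. No word of $\pi$ is unsound. ∎

## 5. Estimates on admissible words

We now choose the tables. For an arc $A$ of $\mathbb Z/N_\ell\mathbb Z$, put $V_\ell(A)=\{\varepsilon(A):\varepsilon\in\mathcal W_\ell\}$. The following lemma is proved in Appendix A.

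**Lemma 5.1.** *The set $V_\ell(A)$ contains 0, and it has at least two elements if $A\ne\emptyset$. It contains 2 unless $A=\emptyset$, or $|A|=1$ and $\ell\in K$. For $\varepsilon$ uniform in $\mathcal W_\ell$, each element of $V_\ell(A)$ is the value of $\varepsilon(A)$ with probability at least $1/16$.*

A *request of level $k$* is a sequence $(A_\ell,T_\ell)_{4\le\ell\le k}$ of arcs $A_\ell\subset\mathbb Z/N_\ell\mathbb Z$ and sets $T_\ell\subset\mathbb F_3$ with the two properties below, where $T_3=\{0\}$.

- For every $\ell$, we have $T_{\ell-1}\subset T_\ell-V_\ell(A_\ell)$.
- At most two levels are *active*, where $\ell$ is called active if $T_{\ell-1}+V_\ell(A_\ell)\not\subset T_\ell$.

A *demand of level $k$* assigns a request of level $k$ to each $(j,r)\in[0,H_k)\times\{1,2,3\}$. Its *weight* is the total number of active levels in these requests, which is at most $6H_k$.

Let $\gamma\in\Gamma^{[0,H_k)}$, and let $B_i(j)$ be the interval of the form $[mH_i,(m+1)H_i)$ containing $j$. For the request assigned to $(j,r)$, put
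$$Z_\ell=\sum_{i=4}^{\ell}\Phi_i(\gamma|_{B_i(j)})_{j\bmod H_i,\,r}(A_i),\qquad Z_3=0.$$
The word $\gamma$ is *admissible* for the demand if $Z_\ell\in T_\ell$ for all $(j,r)$ and all $\ell\le k$.

**Proposition 5.2.** *The tables can be chosen so that, for every $k\ge4$, each demand of level $k$ and weight $W$ has at least $|\Gamma|^{H_k}32^{-W}$ admissible words.*

*Proof.* Suppose that the tables of levels below $k$ have been chosen, and write $H=H_k$. Choose all the entries $\Phi_k(\gamma)_{j,r}$ independently and uniformly in $\mathcal W_k$.

Fix a demand of weight $W$, and let $t$ be the number of its requests in which level $k$ is active. Let $\mathcal G$ be the set of words that satisfy all the conditions of levels below $k$. Then
$$|\mathcal G|\ge|\Gamma|^H32^{-(W-t)}.$$
Indeed, for $k=4$ we have $\mathcal G=\Gamma^H$. For $k>4$, these conditions form two demands of level $k-1$, one on each half of $[0,H)$, with total weight $W-t$. The induction hypothesis applies to each half.

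Let $\gamma\in\mathcal G$. Each request has $Z_{k-1}\in T_{k-1}$. If level $k$ is not active in it, then $Z_k\in T_k$ automatically. If it is active, some $y\in V_k(A_k)$ satisfies $Z_{k-1}+y\in T_k$, so $Z_k\in T_k$ with probability at least $1/16$ by Lemma 5.1. Different requests use different table entries, and so do different words. Therefore each $\gamma\in\mathcal G$ is admissible with probability at least $16^{-t}$, independently of the others.

If $t=0$, the required bound holds surely. If $t\ge1$, the expected number $\lambda$ of admissible words satisfies
$$\lambda\ge2^t\,|\Gamma|^H32^{-W}\ge2\,|\Gamma|^H32^{-W}\ge2\cdot4^H,$$
since $W\le6H$ and $|\Gamma|=2^{32}$. By Chernoff's inequality, there are fewer than $\lambda/2$ admissible words with probability at most $e^{-\lambda/8}\le\exp(-4^H/4)$.

It remains to count the demands. There are at most $N_\ell^2$ arcs and 8 sets at level $\ell$. The number of requests is thus at most
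$$\prod_{\ell=4}^k8N_\ell^2\le\prod_{\ell=4}^k d_\ell^{\,3}\le2^{768H},$$
and there are at most $2^{2304H^2}$ demands. Since $H\ge16$, we have $2304H^2<4^H/4$. By the union bound, some table $\Phi_k$ works for all demands. ∎

From now on, $\pi$ is the program built from these tables.

## 6. Proof of the main theorem

Let $Y$ be the set of pairs consisting of a machine pattern on $\mathbb Z^2$ with program in $\Pi$ and a configuration $x\in\{0,1\}^{\mathbb Z^2}$, such that every row $j$ satisfies the following condition.

> **(C)** The row $x(\cdot,j)$ contains at most two 1s. If they are at $a<b$, then either $d_4\nmid b-a$ and $b-a\notin S_M$, or $d_4\mid b-a$ and $h(b,j)-h(a,j)$ is a certificate.

Condition (C) is checked by a finite automaton reading the row from left to right. It remembers the number of 1s met so far, the value of $h$ at the first one, and the distance travelled since then, both modulo $d_4$ and truncated at $d_4$. This suffices because the elements of $S_M$ not divisible by $d_4$ are smaller than $d_4$. A row admits a bi-infinite run of the automaton exactly when it satisfies (C). Adding the runs as a layer, we see from Proposition 3.3 and (F1) that $Y$ is sofic.

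The main step is the following proposition.

**Proposition 6.1.** *The projection of $Y$ onto the layer $x$ is $X_M^\uparrow$.*

### 6.1. Allowed distances

**Lemma 6.2.** *Let $a<b$, with $d_4\mid b-a$ and $b-a\notin S_M$, and let $j\in\mathbb Z$. Let $k\ge4$ be such that $(a,b]$ contains no column of level greater than $k$. Put $A_{\ell,r}=A_\ell(a,b,\,j\bmod H_\ell,\,r)$. Then, for at least two values of $r$,*
$$2\in V_4(A_{4,r})+\dots+V_k(A_{k,r}).\tag{2}$$

*Proof.* Let $i\ge4$ be the largest level with $d_i\mid b-a$. For every $r$,
$$|A_{i,r}|\equiv(b-a)/d_i\not\equiv0\pmod{N_i}.$$
A nonempty arc of level $i$ requires a column of level $i$ in $(a,b]$, so $i\le k$. If $|A_{i,r}|\ne1$ or $i\notin K$, then $2\in V_i(A_{i,r})$ by Lemma 5.1. All the other sets contain 0, so (2) holds for every $r$.

In the remaining case, $i\in K$ and $b-a=d_i+t$ with $t\ge0$ and $d_{i+1}\mid t$. Since $b-a\notin S_M$, we have $t>0$. Let $\ell>i$ be the largest level with $d_\ell\mid t$.

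By Lemma 4.1, the interval $(a,a+d_i]$ contains at most one column of level $\ell$. So, for at least two values of $r$, it contains no instruction $\mathsf{write}_r$ of level $\ell$. For these $r$,
$$|A_{\ell,r}|\equiv t/d_\ell\not\equiv0\pmod{N_\ell},$$
and in particular $\ell\le k$. Both $V_i(A_{i,r})$ and $V_\ell(A_{\ell,r})$ then have at least two elements. The sum of two such subsets of $\mathbb F_3$ is all of $\mathbb F_3$, which gives (2). ∎

**Lemma 6.3.** *Let $A_4,\dots,A_k$ be arcs with $2\in\sum_\ell V_\ell(A_\ell)$. Then there is a request of level $k$ with these arcs and with $T_k=\{2\}$.*

*Proof.* Write $V_\ell=V_\ell(A_\ell)$. Put $T_k=\{2\}$ and $T_\ell=2-(V_{\ell+1}+\dots+V_k)$ for $4\le\ell<k$. The inclusion $T_{\ell-1}\subset T_\ell-V_\ell$ is the hypothesis when $\ell=4$, and is an equality when $\ell>4$.

If $A_\ell=\emptyset$, then $V_\ell=\{0\}$, and this inclusion shows that $\ell$ is not active. If two of the arcs $A_{\ell+1},\dots,A_k$ are nonempty, then $T_\ell=\mathbb F_3$, and again $\ell$ is not active. So only the two highest levels with nonempty arcs can be active. ∎

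### 6.2. Proof of Proposition 6.1

Suppose that an element of $Y$ has a row with two 1s at a distance in $S_M$. By (C), this distance is $d_k$ for some $k\in K$, and the counters give a certificate. Translate the first of these 1s to the origin. The program on $[-d_k,d_k]$ is then an unsound word, contrary to the definition of $\Pi$. So the projection of $Y$ is contained in $X_M^\uparrow$.

Conversely, the projection is closed and shift invariant. The configurations with finitely many nonzero rows are dense in $X_M^\uparrow$. It therefore suffices to lift such a configuration $x$, and we may assume that its nonzero rows have nonnegative indices.

Let $J$ be the finite set of rows of $x$ that contain two 1s, at positions $a_j<b_j$ with $d_4\mid b_j-a_j$. Choose $k\ge4$ so large that $J\subset[0,H_k)$ and that no interval $(a_j,b_j]$, $j\in J$, contains a column of level greater than $k$.

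For each $j\in J$, choose two values of $r$ given by Lemma 6.2. Assign to each of these pairs $(j,r)$ the request of Lemma 6.3, with arcs $A_\ell(a_j,b_j,\,j\bmod H_\ell,\,r)$. To every other pair, assign the request with all arcs empty and all $T_\ell=\mathbb F_3$. By Proposition 5.2, this demand has an admissible word $\gamma$. Extend $\gamma$ arbitrarily to $\mathbb Z$.

There is a machine pattern on $\mathbb Z^2$ with program $\pi$, marks $\omega^*$ and letters $\gamma$. Indeed, in a non-idle column each block contains exactly one mark $P$ and one mark $F$. So (R1)–(R3) can be solved column by column, starting from arbitrary values in any given column. Letting this column tend to $-\infty$ and using compactness gives the pattern. Its program belongs to $\Pi$ by Proposition 4.4.

For $j\in J$ and each of the two chosen values of $r$, Proposition 4.3 gives
$$h_r(b_j,j)-h_r(a_j,j)=Z_k\in T_k=\{2\}.$$
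Thus the rows in $J$ satisfy (C). The other rows satisfy it because they belong to $X_M$. Hence $x$ lifts to $Y$. ∎

### 6.3. End of the proof of Theorem 1.1

If $M$ is r.e., then $X_M^\uparrow$ is sofic by Proposition 6.1 and (F1).

For the converse, note that $m\in M$ if and only if the horizontal word $1\,0^{2^{2^m}-1}\,1$ does not occur in $X_M^\uparrow$. If $X_M^\uparrow$ is sofic, (F2) shows that $M$ is r.e.

If $M$ is finite, then $X_M$ is obtained from the sofic shift of sequences with at most two 1s by forbidding finitely many words, so it is sofic. Finally, suppose that $X_M$ is sofic. By (F3), the set of $t\ge1$ such that $1\,0^{t-1}\,1$ does not occur in $X_M$ is eventually periodic. This set is $S_M$, which has density zero. So $S_M$ and $M$ are finite. ∎

## Appendix A. On sums of random bits modulo 3

We prove Lemma 5.1. The case $A=\emptyset$ is immediate, so let $1\le m=|A|<N=N_\ell$.

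If $\ell\notin K$, then $\varepsilon\mapsto\varepsilon(A)$ is a nonzero linear form on the vector space $\mathcal W_\ell$. Each of its three values has probability $1/3$.

Let $\ell\in K$, and let $\rho_m$ be the law modulo 3 of a sum of $m$ independent fair bits. Then $\rho_1=(\frac12,\frac12,0)$ and $\rho_2=(\frac14,\frac12,\frac14)$. Convolution does not decrease the minimum, so $\rho_m\ge\frac14$ everywhere for $m\ge2$. The uniform law on $\mathcal W_\ell$ is the law of $N$ fair bits conditioned on having sum zero modulo 3. Hence
$$\mathbb P\big(\varepsilon(A)=y\big)=\frac{\rho_m(y)\,\rho_{N-m}(-y)}{\rho_N(0)}.$$
This is either 0 or at least $1/16$. It shows that $V_\ell(A)$ is $\{0,1\}$ for $m=1$, is $\{0,2\}$ for $m=N-1$, and is $\mathbb F_3$ otherwise. ∎

## Appendix B. Free extensions to other groups

**Corollary B.1.** *Let $M$ be r.e. and let $G$ be an infinite finitely generated group. The configurations $x\in\{0,1\}^{\mathbb Z\times G}$ such that $x(\cdot,g)\in X_M$ for all $g$ form a sofic shift on $\mathbb Z\times G$.*

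*Proof.* By Theorem 1.1 and a higher-block recoding, $X_M^\uparrow$ is the letter-to-letter image of a nearest-neighbor SFT $Y'$. By a theorem of Seward [Sew14], there are a finite set $D\subset G$ and a bijection $T:G\to G$ with no finite orbit such that $g^{-1}T(g)\in D$ for all $g$.

Define an SFT on $\mathbb Z\times G$ as follows. The site $(n,g)$ carries a symbol of $Y'$ and a pair $(\delta^+(g),\delta^-(g))\in D\times D^{-1}$ that does not depend on $n$. We require $\delta^\mp(g\,\delta^\pm(g))=\delta^\pm(g)^{-1}$, so that $T'(g)=g\,\delta^+(g)$ is a bijection. We impose the horizontal rules of $Y'$ between $(n,g)$ and $(n+1,g)$, and its vertical rules between $(n,g)$ and $(n,T'g)$.

For each $g$, the symbols at the sites $(n,T'^{\,j}g)$ form an element of $Y'$. So row $g$ projects into $X_M$. Conversely, take $T'=T$. Every orbit is then a copy of $\mathbb Z$, and any choice of rows in $X_M$ lifts orbit by orbit. ∎
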